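# A short Riemannian proof of the Li–Song theorem on Zoll manifolds with entire Grauert tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Song proved that a Zoll manifold of type $\mathbb{CP}^n$ with an entire Grauert tube is, up to scale, $\mathbb{CP}^n$ with the Fubini–Study metric. Their proof compactifies the tube and applies a classification theorem for Fano manifolds. We give a short proof using Jacobi fields and functions of one complex variable. Liouville's theorem gives an explicit formula for the Jacobi fields along each geodesic. Applied to a plane of maximal curvature, this formula forces the metric to be symmetric.

## 1. Introduction

A connected Riemannian manifold $(M,g)$ is *Zoll* if all its geodesics are simple closed curves of the same length. Such a manifold is compact. It is *of type $\mathbb{CP}^n$* if it has the integral cohomology ring of $\mathbb{CP}^n$.

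As in [LiS, §2.1], $(M,g)$ has an *entire Grauert tube* if $TM$ carries a complex structure for which the map
$$\phi_\gamma:\mathbb C\to TM,\qquad \phi_\gamma(t+i\tau)=\tau\,\dot\gamma(t),$$
is holomorphic for every geodesic $\gamma$. Changing the speed of $\gamma$ only rescales the variable, so geodesics of any speed are allowed.

**Theorem** (Li–Song [LiS]). *Let $n\ge1$, and let $(M,g)$ be a Zoll manifold of type $\mathbb{CP}^n$ with an entire Grauert tube. Then $(M,g)$ is isometric to $\mathbb{CP}^n$ with a constant multiple of the Fubini–Study metric.*

### Previous work

Burns and Leung [BL] proved the corresponding theorem for spheres, which includes the case $n=1$. They compactified $TM$ to a projective manifold $X=TM\cup D$ and identified $X$ with a quadric.

The proof of Li and Song is the only proof of the Theorem for general $n$ that I know of. It starts from the same compactification and has four further steps:

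1. Compute the cohomology of the unit tangent bundle, of $D$ and of $X$.
2. Show that $X$ is Fano of index $n+1$, and apply Wiśniewski's classification theorem [W] to get $X\cong\mathbb{CP}^n\times\mathbb{CP}^n$.
3. Put $D$ and the real structure in standard form, using Mori theory and the classification of antiholomorphic involutions of $\mathbb{CP}^n$.
4. Recover the metric by comparing two solutions of the complex Monge–Ampère equation.

Song [S1] pursued the compactification method for the other types. In [S2] he combined it with varieties of minimal rational tangents to prove that Blaschke manifolds with entire tubes are symmetric. A proof of the full Blaschke conjecture has been announced in [O]. The last two results assume the Blaschke condition, which is stronger than the Zoll condition. None of these results is used below.

### What is new

The proof given here needs neither the compactification nor any of the four steps, and it treats all $n\ge1$ at once. It has two new ingredients:

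* a two-term formula for the Jacobi fields along a geodesic, which expresses the curvature and its derivative in terms of the conjugate point (Lemma 2);
* a length comparison for one half-circle of directions, which gives the sharp upper bound on the curvature (Lemma 3).

The tube enters only through Lemma 1, which is due to Lempert and Szőke [LSz] (see also [Sz]). We include its short proof. The idea of extracting geometric information from the poles of the function in that lemma is also theirs, and Chen [C] used it to count geodesics. The removable singularity argument in Lemma 2 appears in [BL].

### Results quoted

Besides basic facts on Jacobi fields and holomorphic functions, the proof uses three textbook theorems.

**(A) Bott–Samelson** [B, Theorem 7.23]. Let $M$ be a Zoll manifold of dimension $m\ge2$ whose geodesics have length $l$. The number $k$ of conjugate times in $(0,l)$, counted with multiplicity, is the same for all unit-speed geodesics. If $k=0$, then $M$ has the homotopy type of $\mathbb{RP}^m$. If $k>0$, then $M$ is simply connected and $H^*(M;\mathbb Z)$ is generated by one class of degree $k+1$.

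In type $\mathbb{CP}^n$, therefore, $M$ is simply connected and $k=1$. Li and Song use the same two facts.

**(B) Rauch comparison** [dC, Chapter 10, §2]. If $\sec\le1$, then two zeros of a nonzero Jacobi field along a unit-speed geodesic are at least $\pi$ apart.

**(C) Cartan** [H, Chapters IV and X]. A complete simply connected manifold whose local geodesic symmetries are isometries is a symmetric space. If it also has positive sectional curvature, then it has rank one, and so it is a standard $S^m$, $\mathbb{CP}^r$, $\mathbb{HP}^r$ or $\mathbb{OP}^2$, up to scale.

The remark at the end shows how to avoid the list in (C).

## 2. Jacobi fields and the tube

From now on $(M,g)$ is as in the Theorem, $m=\dim M=2n$, and $g$ is scaled so that the closed geodesics have length $2\pi$.

Fix a unit vector $v\in T_pM$, and let $\gamma=\gamma_v$ be the geodesic with $\dot\gamma(0)=v$. Define linear maps
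$$S(t),\,C(t):v^\perp\to\dot\gamma(t)^\perp$$
by requiring that $S(t)x$ and $C(t)x$ be Jacobi fields for each $x\in v^\perp$, with
$$S(0)=0,\quad S'(0)=I,\qquad C(0)=I,\quad C'(0)=0.$$
Primes denote covariant derivatives, and we write $S_v$ when the dependence on $v$ matters. Every normal Jacobi field comes from a variation through unit-speed geodesics, so $S$ and $C$ are $2\pi$-periodic.

Wherever $S(t)$ is invertible, put
$$F(t)=S(t)^{-1}C(t)\in\operatorname{End}(v^\perp).$$
Then $F$ is $2\pi$-periodic, and $F(t)=t^{-1}I+O(t)$ as $t\to0$.

Wronskians of Jacobi fields are constant, so $S^*S'=S'^*S$ and $S'^*C-S^*C'=I$, where $*$ denotes the adjoint. Hence
$$S^*S\,F'=S^*C'-S^*S'S^{-1}C=S^*C'-S'^*C=-I,$$
that is,
$$F'=-(S^*S)^{-1}.\tag{1}$$
For small $t>0$, the difference $F-F^*$ is therefore constant. It tends to $0$ as $t\to0$, so $F(t)$ is symmetric for these $t$. We fix an orthonormal basis of $v^\perp$ and regard $F$ as a matrix.

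**Lemma 1** (Lempert–Szőke). *$F$ extends to a meromorphic function on $\mathbb C$ with values in the complex symmetric matrices. Its poles are real, and $\operatorname{Im}F(z)$ is negative definite for $\operatorname{Im}z>0$.*

*Proof.* In this proof only, we include the tangential Jacobi fields $t\dot\gamma$ and $\dot\gamma$, so that $S$ and $C$ are defined on $T_pM=\mathbb R^m$. This adds a $1\times1$ block $1/t$ to $F$.

Let $E$ be the pullback by $\phi_\gamma$ of the tangent bundle of the complex manifold $TM$. It is a holomorphic vector bundle of rank $m$ over $\mathbb C$. A Jacobi field $Y=\partial_s\gamma_s|_{s=0}$ gives a section $\hat Y=\partial_s\phi_{\gamma_s}|_{s=0}$ of $E$. This section is holomorphic because every $\phi_{\gamma_s}$ is. In horizontal and vertical components,
$$\hat Y(t+i\tau)=\bigl(Y(t),\,\tau Y'(t)\bigr).\tag{2}$$

Let $\hat S(z),\hat C(z):\mathbb C^m\to E_z$ be the complex-linear maps that send $x\in\mathbb R^m$ to $\widehat{Sx}(z)$ and $\widehat{Cx}(z)$. Along the zero section, multiplication by $i$ sends $(x,0)$ to $(0,x)$. This is the Cauchy–Riemann equation for $\phi_{\gamma_x}$ at $0$. So for real $t$, the map $\hat S(t)$ is invertible whenever $S(t)$ is, and $\hat S^{-1}\hat C$ is a meromorphic extension of $F$. By the identity theorem, this extension is symmetric and satisfies $F(\bar z)=\overline{F(z)}$.

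Let $\Omega$ be the part of the upper half-plane where $\hat S$ is invertible. It is the complement of a discrete set, so it is connected.

Suppose that $z\in\Omega$, $x\in\mathbb R^m$ and $\operatorname{Im}F(z)\,x=0$. Then $y=F(z)x$ is real, and the Jacobi field $Y=Cx-Sy$ has $\hat Y(z)=0$. By (2), $Y$ vanishes identically, so $x=Y(0)=0$.

Thus $\operatorname{Im}F$ is nondegenerate on $\Omega$. It is negative definite at $i\varepsilon$ for small $\varepsilon>0$, since $F(z)=z^{-1}I+O(z)$. Hence it is negative definite on all of $\Omega$.

Finally, a meromorphic function takes all sufficiently large values near a pole. So for real $x\neq0$, the function $x^TFx$ has no pole in the upper half-plane. By polarization and reflection, $F$ has no poles off the real axis. ∎

## 3. An explicit formula

By (A), there is exactly one $\theta=\theta(v)\in(0,2\pi)$ at which $S$ is singular, and $\ker S(\theta)$ is a line. Let $e=e(v)$ be a unit vector spanning this line, and let $P$ be the orthogonal projection of $v^\perp$ onto it. The nonzero Jacobi field $Se$ vanishes at $\theta$, so its derivative there is nonzero. Put
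$$a=a(v)=|S'(\theta)e|^{-2}>0.$$

**Lemma 2.** *For all real $t\not\equiv0,\theta \pmod{2\pi}$,*
$$\bigl(S(t)^*S(t)\bigr)^{-1}=\frac{I}{4\sin^2\frac t2}+\frac{a\,P}{4\sin^2\frac{t-\theta}2}.\tag{3}$$
*Moreover, let $R_v(t)$ be the Jacobi operator $R(\cdot,\dot\gamma)\dot\gamma$ on $\dot\gamma(t)^\perp$, written in a parallel orthonormal frame. Then*
$$R_v(0)=\tfrac14I+\kappa P,\qquad R_v'(0)=2\kappa\cot\tfrac\theta2\;P,\qquad\text{where }\ \kappa=\frac{3a}{4\sin^2\frac\theta2}>0.\tag{4}$$

*Proof.* The function $F$ is $2\pi$-periodic, and modulo $2\pi$ its only possible poles are $0$ and $\theta$. For real $x\ne0$, the function $f=x^TFx$ maps the upper half-plane into the lower half-plane. This has two consequences.

* The poles of $f$ are simple. Indeed, if $c\ne0$ and $j\ge2$, then $c(z-t_0)^{-j}$ has positive imaginary part along some ray from $t_0\in\mathbb R$ into the upper half-plane.
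* The function $f$ is bounded as $\operatorname{Im}z\to+\infty$, and by reflection also as $\operatorname{Im}z\to-\infty$. Indeed, $f$ is a holomorphic function of $e^{iz}$ on the punctured unit disc and omits a half-plane, so its singularity at the centre is removable.

By polarization, $F$ has the same two properties.

The residue of $F$ at $0$ is $I$. Its residue $A$ at $\theta$ is real and symmetric, and $SF=C$ gives $S(\theta)A=0$. Hence $A=\alpha P$ for some real $\alpha$. The function
$$F(z)-\tfrac12\cot\tfrac z2\;I-\tfrac\alpha2\cot\tfrac{z-\theta}2\;P$$
is then entire and bounded, so it is constant by Liouville's theorem. Differentiating and using (1) gives (3) with $\alpha$ in place of $a$.

In particular, $e$ is an eigenvector of $S^*S$, and
$$|S(t)e|^{-2}=\frac1{4\sin^2\frac t2}+\frac{\alpha}{4\sin^2\frac{t-\theta}2}.$$
Multiplying by $(t-\theta)^2$ and letting $t\to\theta$ gives $\alpha=a$. This proves (3).

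In a parallel frame, the Jacobi equation $S''=-R_vS$ gives
$$S(t)=tI-\tfrac{t^3}6R_v(0)-\tfrac{t^4}{12}R_v'(0)+O(t^5).$$
So the left side of (3) equals
$$t^{-2}I+\tfrac13R_v(0)+\tfrac t6R_v'(0)+O(t^2),$$
while the right side equals
$$t^{-2}I+\tfrac1{12}I+\tfrac\kappa3\bigl(1+t\cot\tfrac\theta2\bigr)P+O(t^2).$$
Comparing coefficients gives (4). ∎

For the Fubini–Study metric, $\theta=\pi$ and $a=1$. Our aim is to show that $\theta=\pi$ in general.

## 4. A plane of maximal curvature

**Lemma 3.** *All sectional curvatures of $M$ are at most $1$.*

*Proof.* Let $\Lambda$ be the maximum of the sectional curvature on $M$. Suppose it is attained on the plane spanned by orthonormal vectors $v_0,w_0\in T_pM$. Rotate this basis:
$$v_s=\cos s\;v_0+\sin s\;w_0,\qquad w_s=\frac{dv_s}{ds},\qquad 0\le s\le\pi.$$

Fix $s$ and apply (4) to $v=v_s$. The vector $w_s$ maximizes $\langle R_{v_s}(0)x,x\rangle$ among unit vectors $x\perp v_s$. Hence
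$$w_s=\pm e(v_s),\qquad \Lambda=\tfrac14+\kappa(v_s).$$
The values of the function $t\mapsto\langle R_{v_s}(t)w_s,w_s\rangle$ are sectional curvatures, so it has a maximum at $t=0$. Its derivative there is $2\kappa\cot\frac\theta2$, and therefore $\theta(v_s)=\pi$. It follows that $a=a(v_s)$ satisfies
$$\Lambda=\tfrac14+\tfrac34a.\tag{5}$$
In particular, $a$ does not depend on $s$.

Now consider the family of geodesics $\gamma_{v_s}$. Its variation fields are
$$Y_s(t)=\partial_s\gamma_{v_s}(t)=S_{v_s}(t)\,w_s,$$
and we have just shown that
$$Y_s(\pi)=0,\qquad |Y_s'(\pi)|=a^{-1/2}.$$
By the first equation, the point $q=\gamma_{v_s}(\pi)$ does not depend on $s$. So $c(s)=\dot\gamma_{v_s}(\pi)$ is a curve in the unit sphere of $T_qM$. Its velocity is $Y_s'(\pi)$, because $\nabla_s\partial_t=\nabla_t\partial_s$. Hence its length is $\pi a^{-1/2}$.

The endpoints of $c$ are antipodal. Indeed, $v_\pi=-v_0$ and $\gamma_{v_0}$ has period $2\pi$, so
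$$c(\pi)=\dot\gamma_{-v_0}(\pi)=-\dot\gamma_{v_0}(-\pi)=-\dot\gamma_{v_0}(\pi)=-c(0).$$
Therefore $\pi a^{-1/2}\ge\pi$. Thus $a\le1$, and (5) gives $\Lambda\le1$. ∎

## 5. Proof of the Theorem

Let $v\in T_pM$ be any unit vector. The nonzero Jacobi field $S_v\,e(v)$ vanishes at $0$, $\theta(v)$ and $2\pi$. By Lemma 3 and (B), these zeros are at least $\pi$ apart. Hence $\theta(v)=\pi$.

The right side of (3) is now an even function of $t$. So $|S_v(-t)x|=|S_v(t)x|$ for all $x\perp v$. Since $d(\exp_p)_{tv}\,x=S_v(t)x/t$ for $t\ne0$, this says that
$$|d(\exp_p)_{-tv}\,x|=|d(\exp_p)_{tv}\,x|\qquad\text{for all }x\perp v.$$
By the Gauss lemma, the same equality holds for all $x\in T_pM$. Thus $\exp_p^*g$ is invariant under $-\mathrm{id}$. In other words, the local geodesic symmetry at each point $p$ is an isometry.

The manifold $M$ is compact, it is simply connected by (A), and it has $\sec\ge\frac14$ by (4). By (C), it is a standard compact rank-one symmetric space, up to scale. The only such space with the cohomology ring of $\mathbb{CP}^n$ is $\mathbb{CP}^n$ itself, with the Fubini–Study metric. ∎

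**Remark (avoiding Cartan's list).** Once $M$ is known to be symmetric, it can also be identified directly.

Since $\theta\equiv\pi$, formula (4) and Lemma 3 give $a\le1$ everywhere. For the periodic field $Y=S_v\,e(v)$, we have $a(v)=|Y'(\pi)|^{-2}$ and $a(\dot\gamma_v(\pi))=|Y'(\pi)|^2$. Hence $a\equiv1$, and by (4) the scalar curvature is $n(n+1)$.

Harmonic forms on a compact symmetric space are parallel. So a generator of $H^2(M)$ is represented by a parallel form $\omega=g(L\,\cdot,\cdot)$, which is nondegenerate because $[\omega]^n\ne0$. Then $L(-L^2)^{-1/2}$ is a parallel orthogonal complex structure, so $g$ is Kähler.

At each point of a Kähler manifold, the mean of the holomorphic sectional curvature over the unit sphere is $\mathrm{scal}/(n(n+1))$ (Berger's formula). Here this mean equals $1$. As $\sec\le1$, the holomorphic sectional curvature is identically $1$. A complete simply connected Kähler manifold with this property is $\mathbb{CP}^n$ with the Fubini–Study metric [KN, Chapter IX, §7].
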